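\documentclass[12pt]{amsproc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Alt}{\mathrm{Alt}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ccl}{ccl}
\DeclareMathOperator{\diag}{diag}
\def\Sp{\mathrm{Sp}}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\lc{\ell_{\mathrm c}}
\def\ep{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title[Small subgroups of metric ultraproducts]{Small subgroups of metric ultraproducts of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Thom and Wilson: an infinite metric ultraproduct of finite simple classical groups is not isomorphic to a metric ultraproduct of alternating groups, and as an abstract group it determines the limit of the characteristics. Instead of computing centralizers, we ask whether two subgroups of small diameter can generate a subgroup of large diameter.
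\bigskip

\noindent{\sc R\'esum\'e.} Nous donnons une preuve courte et \'el\'ementaire d'un th\'eor\`eme de Thom et Wilson sur les isomorphismes entre ultraproduits m\'etriques de groupes finis simples. Le calcul des centralisateurs est remplac\'e par l'\'etude du groupe engendr\'e par deux sous-groupes de petit diam\`etre.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ be a non-principal ultrafilter on $\N$; the words `almost all' refer to $\omega$. A \emph{length function} on a group is a function $\ell$ with values in $[0,1]$ such that $(g,h)\mapsto\ell(gh^{-1})$ is a bi-invariant metric. If groups $G_i$ carry length functions $\ell_i$, their \emph{metric ultraproduct} $\prod_{i\to\omega}(G_i,\ell_i)$ is obtained from $\prod_iG_i$ by factoring out the sequences with $\lim_{i\to\omega}\ell_i(g_i)=0$. The same limit induces a length function on the quotient. For a subgroup $A$ of a group with a length function $\ell$, we write $\ell(A)=\sup_{a\in A}\ell(a)$ for its diameter.

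On a non-abelian finite simple group $S$ we have the \emph{conjugacy length}
$$\lc(g)=\frac{\log|\ccl(g)|}{\log|S|},$$
where $\ccl(g)$ is the conjugacy class of $g$. The alternating and classical groups also have a geometric length function, for which we now reserve the letter $\ell$. In $\Alt(n)$, we let $\ell(g)$ be the proportion of points moved by $g$. A simple classical group is the image in $\PGL(V)$ of a group
$$X\in\{\SL(V),\ \Sp(V),\ \SU(V),\ \Omega(V)\},$$
where $V$ has dimension $n$ over a finite field, and here we put
$$\ell(g)=\tfrac1n\min\{\rk(x-1)\mid x\in\GL(V)\text{ is a preimage of }g\}.$$
In both cases we call $n$ the \emph{degree}. Orthogonal groups of odd degree in characteristic $2$ are regarded as symplectic groups, so that all sesquilinear forms are non-degenerate. The facts about forms that we use can be found in \cite[Chapter 2]{KL}.

Stolz and Thom \cite{ST} deduced from a theorem of Liebeck and Shalev \cite{LS} that metric ultraproducts of finite simple groups with respect to $\lc$ are simple. Thom and Wilson \cite[Theorem 2.2]{TW} found that the abstract group distinguishes the alternating from the classical case and determines the limiting characteristic. Their method is to lift torsion elements and their centralizers to the finite groups and to determine the normal structure of these centralizers. It is outlined in \cite{TW} for alternating and linear groups, and the other classical groups are said there to need more complicated arguments. The sequel \cite{TW2} treats the geometric results of \cite{TW}. J.~Schneider \cite{JS} computed double centralizers of torsion elements. For fields of bounded size he recovered more than we do, namely the size of the field and, up to one ambiguity, the type of the groups.

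We prove the theorem of Thom and Wilson by a different method, which involves no centralizers and is indifferent to the sizes of the fields. Its tools are familiar. We use random subproducts, as in Babai, Luks and Seress \cite{BLS}, the averaging argument behind Plotkin's bound for codes, and the rank ultraproduct of matrix rings, as in Elek and Szab\'o \cite{ES}. We also use the known principle that products of conjugacy classes detect length; see \cite{LS,ST}, and \cite{Pau} for automorphisms in the case of symmetric groups. A related contrast between the rank metric and other metrics appears in the work of Carderi and Thom \cite{CT} and of F.~M.~Schneider and Thom \cite{FS} on groups without continuous unitary representations.

\section{Small subgroups and the isomorphism problem}

Let $G=\prod_{i\to\omega}(G_i,\lc)$, where the $G_i$ are non-abelian finite simple groups, and suppose that $G$ is infinite. (Finite groups must be set aside, as they are in the abstract of \cite{TW}, because of coincidences such as $\Alt(5)\cong\PSL_2(4)\cong\PSL_2(5)$.) By the classification, one of the following holds.
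\begin{enumerate}
\item[(A)] Almost all $G_i$ are alternating, of degrees $n_i\to_\omega\infty$.
\item[(B)] Almost all $G_i$ are of one fixed Lie type and rank.
\item[(C)] Almost all $G_i$ are classical, of degrees $n_i\to_\omega\infty$.
\end{enumerate}
We say accordingly that $G$, with its given sequence, has type (A), (B) or (C). For types (B) and (C), let $p_i$ be the characteristic of $G_i$. The \emph{characteristic} of the sequence, or of $G$, is $\chi=\lim_{i\to\omega}p_i$, a prime or $\infty$.

\begin{thm}[Thom and Wilson]\label{main}
Let $G$ and $H$ be infinite metric ultraproducts of non-abelian finite simple groups, formed with the conjugacy length and with possibly different ultrafilters. If $G$ and $H$ are isomorphic as abstract groups, then they have the same type. If this type is {\rm(B)} or {\rm(C)}, then they have the same characteristic.
\end{thm}

The idea is as follows. A permutation group of small diameter fixes most points, and so two such groups generate a group of small diameter. The same is true of finite abelian linear groups in coprime characteristic, with fixed vectors in place of fixed points. On the other hand, $\SL_m(p)$ is generated by two elementary abelian $p$-groups consisting of transvections.

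To exploit this we need to know that smallness is preserved by isomorphisms.

\begin{lem}\label{top}
Let $G$ and $H$ each have type {\rm(A)} or {\rm(C)}.
\begin{enumerate}
\item[\rm(a)] Replacing $\lc$ by $\ell$ changes neither the group $G$ nor its topology.
\item[\rm(b)] Every isomorphism $\phi\colon G\to H$ is continuous.
\end{enumerate}
\end{lem}

Part (a) is well known (cf.\ \cite{ST}). Part (b) is immediate from \cite[Theorem 1.1]{LS}, which gives a constant $c$ such that $\ccl(g)^k=S$ whenever $S$ is a non-abelian finite simple group, $1\neq g\in S$ and $k\geq c/\lc(g)$. Indeed, fix $1\neq y\in G$. If $\lc(\phi(x))>\ep$, then $\phi(y)$ is a product of $k=\lceil c/\ep\rceil$ conjugates of $\phi(x)$, and so $\lc(x)\geq\lc(y)/k$. However, nothing so deep is needed, and in Section~\ref{sec:top} we prove both parts directly.

From now on, groups of types (A) and (C) carry the length function $\ell$. We begin with permutations.

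\begin{prop}\label{alt}
If $H$ has type {\rm(A)}, then all subgroups $A,B$ of $H$ satisfy
$$\ell(\langle A,B\rangle)\leq2\ell(A)+2\ell(B).$$
\end{prop}

\begin{proof}
A point $v$ moved by one of the permutations $\sigma_1,\dots,\sigma_k$ is moved by at least half of the $2^k$ products $\sigma_1^{e_1}\cdots\sigma_k^{e_k}$ with $e_j\in\{0,1\}$. For if $j$ is the largest index with $\sigma_jv\neq v$, then two products that differ only in $e_j$ send $v$ to different points. Hence the proportion of points moved by some $\sigma_j$ is at most twice the average length of these products.

An element $g\in\langle A,B\rangle$ is a word in finitely many elements of $A$ and of $B$. Choose representing sequences for these elements. By the first paragraph, the proportion of points moved by one of the chosen representatives from $A$ has $\omega$-limit at most $2\ell(A)$, and similarly for $B$. The word representing $g$ fixes all remaining points.
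\end{proof}

Next we prove the linear analogue. It uses only that the finite groups lie in projective linear groups, so the forms play no part.

\begin{prop}\label{coprime}
Let $H$ have type {\rm(C)} and characteristic $\chi$, and let $p\neq\chi$ be a prime. Then all finite abelian $p$-subgroups $A,B$ of $H$ satisfy
$$\ell(\langle A,B\rangle)\leq3\ell(A)+3\ell(B).$$
\end{prop}

\begin{proof}
Let $H$ be formed from groups $H_i\leq\PGL_{n_i}(F_i)$, and let $K_i$ be the algebraic closure of $F_i$. The ultraproduct $K$ of the fields $K_i$ is algebraically closed and its characteristic is not $p$. On $\prod_i\mathrm M_{n_i}(K_i)$ put $\rho((x_i))=\lim_{i\to\omega}\rk(x_i)/n_i$, and let $R$ be the quotient by the ideal on which $\rho$ vanishes. Then $R$ is a $K$-algebra, non-zero scalars have $\rho=1$, and
$$\rho(x+y)\leq\rho(x)+\rho(y),\qquad \rho(xy)\leq\min\{\rho(x),\rho(y)\}.$$
Moreover $\rho$ is additive on orthogonal idempotents $e,f$: take $(x,y,z)=(e,e+f,f)$ in Frobenius' inequality $\rho(xy)+\rho(yz)\leq\rho(y)+\rho(xyz)$.

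By a \emph{lift} of $g\in H$ we mean a unit of $R$ obtained by choosing a sequence representing $g$ and taking preimages of its terms in the groups $\GL_{n_i}(F_i)$. Products and inverses of lifts are lifts, the lifts of $1$ are scalars, and $\ell(g)$ is the least value of $\rho(x-1)$ over the lifts $x$ of $g$.

We may assume that $\ell(A),\ell(B)<\frac13$. For $a\in A$ choose a lift $\tilde a$ with $\rho(\tilde a-1)=\ell(a)$. If $a,b\in A$, then $\lambda=\tilde a\,\tilde b\,(\widetilde{ab})^{-1}$ is a scalar with
$$\rho(\lambda-1)\leq\ell(a)+\ell(b)+\ell(ab)<1,$$
so $\lambda=1$. Thus $a\mapsto\tilde a$ extends to an algebra homomorphism $K[A]\to R$. The images of the primitive idempotents of $K[A]$ are orthogonal idempotents $e_\alpha$, indexed by the characters $\alpha\colon A\to K^\times$, and
$$\tilde a-1=\sum_\alpha(\alpha(a)-1)e_\alpha.$$
It follows that $\sum_{\alpha(a)\neq1}e_\alpha$ is a multiple of $\tilde a-1$, whence
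$$\sum_{\alpha(a)\neq1}\rho(e_\alpha)\leq\ell(a).$$
A non-trivial character differs from $1$ on at least half of $A$. Averaging over $a$, we find that $e=\sum_{\alpha\neq1}e_\alpha$ satisfies $\rho(e)\leq2\ell(A)$. Also $\tilde a-1\in Re$ for all $a\in A$.

Let $f$ be the corresponding idempotent for $B$. The units $x$ such that $x-1$ lies in the left ideal $Re+Rf$ form a group, since $x^{-1}y-1=x^{-1}((y-1)-(x-1))$. Hence each $g\in\langle A,B\rangle$ has a lift in this group, and $\ell(g)\leq\rho(e)+\rho(f)\leq2\ell(A)+2\ell(B)$.
\end{proof}

For unipotent subgroups there is no such inequality.

\begin{prop}\label{rows}
Let $G$ have type {\rm(C)} and characteristic $\chi$. There are an element $z\neq1$ of $G$ and, for every even $m\geq2$, abelian subgroups $P_m,Q_m$ such that
$$\ell(P_m)\leq1/m,\qquad\ell(Q_m)\leq1/m,\qquad z\in\langle P_m,Q_m\rangle.$$
If $\chi$ is finite, then $P_m$ and $Q_m$ are finite $\chi$-groups.
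\end{prop}

\begin{proof}
Let $G_i$ be the image of $X_i\leq\GL(V_i)$ and put $w_i=\lfloor n_i/2\rfloor-1$; we may assume that $w_i\geq3$. If $V_i$ carries a form, then it contains $w_i$ mutually orthogonal hyperbolic pairs. So, in a suitable basis, the matrices $\diag(b,b^{-T},1)$ with $b\in\SL_{w_i}(p_i)$ are isometries. As $\SL_{w_i}(p_i)$ is perfect they lie in $X_i$, and of course this also holds if $X_i=\SL(V_i)$.

For $a\in\SL_m(\Z)$, take $b$ to be the reduction of $\diag(a,\dots,a,1)$, with $\lfloor w_i/m\rfloor$ copies of $a$ followed by a possibly empty identity block. This defines homomorphisms
$$\theta_m\colon\SL_m(\Z)\to G\qquad\text{with}\qquad\ell(\theta_m(a))\leq\rk(a-1)/m.$$
Write $E_{jk}$ for the matrix units, and let $P_m$ and $Q_m$ be the images under $\theta_m$ of the abelian groups
$$1+\sum_{j>1}\Z E_{1j}\qquad\text{and}\qquad1+\sum_{j>1}\Z E_{j1}.$$
They have diameter at most $1/m$, and they are finite $\chi$-groups if $\chi$ is finite.

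The element $z=\theta_2(1+E_{12})$ is represented by unipotent matrices $z_i$ with $\rk(z_i-1)=2\lfloor w_i/2\rfloor$, so $\ell(z)=\frac12$. For even $m$ we have
$$z=\theta_m\big((1+E_{12})(1+E_{34})\cdots(1+E_{m-1,m})\big),$$
because the matrices representing the two sides differ in at most $m$ entries. For distinct $j,k>1$, the matrix $1+E_{jk}$ is the commutator of $1+E_{j1}$ and $1+E_{1k}$. Hence $z\in\langle P_m,Q_m\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that neither group has type (B), and that the conclusion fails. After interchanging $G$ and $H$ if necessary, $G$ has type (C), and either $H$ has type (A), or $H$ has type (C) and the characteristic of $G$ is a prime different from that of $H$. Let $\phi\colon G\to H$ be an isomorphism and take $z,P_m,Q_m$ from Proposition~\ref{rows}. By Proposition~\ref{alt} or~\ref{coprime},
$$\ell(\phi(z))\leq3\ell(\phi(P_m))+3\ell(\phi(Q_m))$$
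for all even $m$. The right-hand side tends to $0$ because $\phi$ is continuous. So $\phi(z)=1$, a contradiction.

To deal with type (B), let $\pi(G)$ be the set of primes $p$ for which $G$ has arbitrarily large finite elementary abelian $p$-subgroups. For types (A) and (C) every prime lies in $\pi(G)$, since every $\Alt(m)$ embeds in $G$: let it act on $\lfloor n_i/m\rfloor$ disjoint sets of size $m$, or apply $\theta_m$ to permutation matrices.

For type (B), a theorem of Point \cite{Point} states that the algebraic ultraproduct of the $G_i$ is the simple group of the same Lie type over the ultraproduct of the fields. Being simple, it equals its quotient $G$. So $G$ is a linear group over an infinite field of characteristic $\chi$ (or $0$, if $\chi=\infty$). For $p\neq\chi$ its elementary abelian $p$-subgroups are diagonalizable over the algebraic closure, and so have bounded order. For $p=\chi$ a root subgroup contains an infinite one. Thus $\pi(G)$ is $\{\chi\}$ if $\chi$ is finite and is empty otherwise. Therefore $\pi(G)$ identifies type (B) and determines its characteristic.
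\end{proof}

The first paragraph of the proof gives a little more: for the pairs $G,H$ considered there, no continuous homomorphism $G\to H$ is injective.

\section{Topology of metric ultraproducts}\label{sec:top}

Here we prove Lemma~\ref{top} without using \cite{LS}. We use a device familiar from proofs of simplicity, that of moving into a known conjugacy class by forming one commutator. For a classical group, $q$ denotes the order of the field $F$ over which $V$ is defined.

\begin{lem}\label{comm}
Let $S$ be an alternating or simple classical group of degree $n>12r$, where $r\geq1$ is an integer. Then $S$ has a conjugacy class $C$, consisting of elements of length at least $r/n$, such that
$$C\subseteq\ccl(g)\ccl(g^{-1})\qquad\text{whenever}\qquad\ell(g)>12r/n.$$
Moreover $|C|\geq r!$ in the alternating case and $|C|\geq q^{r^2}$ in the classical case.
\end{lem}

\begin{proof}
In each case we specify $C$ and, given $g$, find $t$ with $t^{-1}gtg^{-1}\in C$.

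In $\Alt(n)$ let $C$ be the class of products of $4r$ disjoint transpositions; the bounds on length and size are clear. Let $U$ be a maximal set of points with $U\cap gU=\emptyset$. Every point moved by $g$ lies in $U\cup gU\cup g^{-1}U$, so $|U|\geq4r$. Take for $t$ a product of $2r$ disjoint transpositions in $U$.

In the classical case we work in $X$, so that $\rk(g-\lambda)>12r$ for all $\lambda\in F$. Let $W\leq V$ have dimension at most $4r-2$. If $u,gu$ are linearly dependent modulo $W$, then $u$ lies in $W$ or in the preimage of $W$ under some $g-\lambda$. These $q+1$ subspaces have dimension at most $n-8r-3$. Hence:
\begin{itemize}
\item[$(*)$] any set of at least $q^{n-8r}$ vectors contains a vector $u$ such that $u,gu$ are linearly independent modulo $W$.
\end{itemize}

If $X=\SL(V)$, let $C$ consist of the maps $1+N$ with $N^2=0$ and $\rk N=2r$. They have the same Jordan form, with a block of size $1$, and so form one class of $X$. By $(*)$ we can choose $u_1,\dots,u_r$ successively so that the $2r$ vectors $u_j,gu_j$ are independent. The linear forms $f$ such that $f$ and $fg^{-1}$ vanish on these vectors form a space of dimension at least $n-4r$. By $(*)$ for the dual space, we can choose $f_1,\dots,f_r$ among them so that the $2r$ forms $f_j,f_jg^{-1}$ are independent. Take $t\colon v\mapsto v+\sum_jf_j(v)u_j$.

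Now let $V$ carry a form. For a basis $a,b$ of a totally singular plane, $X$ contains the root element
$$T_{a,b}\colon v\mapsto v+(v,a)b\pm(v,b)a,$$
where the sign is $+$ in the symplectic case and $-$ otherwise. Let $C$ consist of the products $T_{a_1,b_1}\cdots T_{a_{2r},b_{2r}}$, where $a_1,b_1,\dots,a_{2r},b_{2r}$ is a basis of a totally singular subspace. The factors commute, and the product is $1+N$, where $N^2=0$ and the image of $N$ is that subspace. By Witt's lemma the isometry group $I$ is transitive on such bases. The stabilizer of a basis contains the isometry group of a non-degenerate subspace of dimension $n-8r\geq5$, which maps onto $I/X$. So $X$ is also transitive, and $C$ is one class of $X$.

Suppose that $W$ is totally singular of dimension at most $4r-2$. The space $W^\perp\cap g^{-1}W^\perp$ has dimension at least $n-8r+4$. On this space, the conditions that $u$ be singular and that $(u,gu)=0$ amount to at most $2k$ homogeneous quadratic equations over $\F_p$, where $q=p^k$. Warning's theorem \cite[Theorem 6.11]{LN} states that polynomials over $\F_p$ whose degrees have sum at most $d$, and which have a common zero, vanish simultaneously on a proportion at least $p^{-d}$ of all points. So there are at least $q^{n-8r}$ solutions $u$. By $(*)$, one of them makes $W+\langle u,gu\rangle$ a totally singular subspace of dimension $\dim W+2$.

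Starting from $W=0$, after $2r$ such steps we have vectors $a_j,b_j$ for $j\leq r$ which, together with their images under $g$, form a basis of a totally singular subspace. With $t=\prod_{j\leq r}T_{a_j,b_j}$ we obtain
$$t^{-1}gtg^{-1}=\prod_{j\leq r}T_{-a_j,b_j}\prod_{j\leq r}T_{ga_j,gb_j}\in C.$$

In all classical cases the elements $1+N$ of $C$ are unipotent, so their images in $S$ are distinct and have length $\rk(N)/n\geq r/n$. Fix a subspace of dimension $5r$, totally singular if there is a form. It has at least $q^{r^2}$ subspaces of the relevant dimension, $2r$ or $4r$, and each is the image of some such $N$. Thus $|C|\geq q^{r^2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{top}]
Let $0<\ep<1$. For groups $S$ of large degree $n$ we apply Lemma~\ref{comm} with $r=\lfloor\ep n/12\rfloor$.

(a) Up to bounded factors, $\log|S|$ is $n\log n$ in the alternating case and $n^2\log q$ in the classical case. At most $n^{2s}$ permutations move exactly $s$ points, and at most $q^{2sn}$ matrices have rank $s$. So $\lc$ is bounded by an absolute constant times $\ell$. Conversely, if $\ell(g)>\ep$ then $|\ccl(g)|^2\geq|C|$. For large $n$ this bounds $\lc(g)$ below by a positive number depending only on $\ep$. These two estimates give (a).

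(b) Let $h\in H$ be represented by elements of the classes $C$. Then $\ell(h)\geq\ep/12$, so $h\neq1$ and $\delta=\frac12\ell(\phi^{-1}(h))$ is positive. If $\ell(\phi(x))>\ep$, then $h$ is the product of a conjugate of $\phi(x)$ and a conjugate of $\phi(x)^{-1}$. Applying $\phi^{-1}$ gives $\ell(x)\geq\delta$. Thus $\ell(x)<\delta$ implies $\ell(\phi(x))\leq\ep$.
\end{proof}

\end{document}
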